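\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\avar}{\operatorname{avar}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

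\title{Convergence of Dirichlet Forms for the Bouncy Particle Sampler:\\ Scaling Limits with Dependent Target Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bouncy particle sampler (BPS) is a basic non-reversible Markov chain Monte Carlo algorithm. Its high-dimensional diffusion limit, and the rule for the refreshment rate that comes from this limit, have so far been established only for the standard Gaussian target. We establish the diffusion approximation for every target whose log-density has a bounded Hessian, by comparing the non-symmetric Dirichlet form of the sampler with a symmetric form on a different Hilbert space. In dimension $d$, the BPS semigroup at time $t$ is within $C(d^{-1/2}+t^{-1/2})$, in $L^2$ operator norm, of the semigroup of an explicit anisotropic Langevin diffusion. No independence, convexity or mixing is assumed. This determines the relaxation time and the asymptotic variances to leading order, constants included. It also shows that the Gaussian tuning rule is not universal. For a product target with a non-Gaussian marginal satisfying a Poincar\'e inequality, the log-density converges to a Gaussian process that is not Markov, and its optimal refreshment rate is strictly smaller than the rule prescribes. For dependent targets satisfying a logarithmic Sobolev inequality, no observable gains from a larger rate.
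\end{abstract}

\tableofcontents

\section{Introduction}

Section \ref{sec:background} describes the problem and the earlier work, Section \ref{sec:contributions} lists what we prove, and Section \ref{sec:organization} is a guide to the rest of the paper.

\subsection{Background and motivation}\label{sec:background}

The bouncy particle sampler (BPS) \cite{PdW,BVD} explores a distribution $\pi\propto e^{-U}$ on $\R^d$ along straight lines. At random times the velocity is reflected in a level set of $U$. At a constant rate $\rho$, called the refreshment rate, it is redrawn. The sampler never rejects a move, and $\rho$ is the parameter that a user has to tune.

For Metropolis algorithms, such tuning questions are answered by optimal scaling: one identifies a diffusion limit as $d\to\infty$ and maximizes its speed. This theory began with product targets \cite{RGG} and was later extended to dependent ones \cite{BR,YRR}. Zanella, B\'edard and Kendall \cite{ZBK} replaced convergence of generators by Mosco convergence of Dirichlet forms \cite{Mosco}. Ning \cite{Ning} used the version of this notion for changing Hilbert spaces \cite{KS} to study random walk Metropolis on Gibbs measures. The point of that approach is that integration by parts against a test function replaces pointwise expansions, so that bounded second derivatives become the natural hypothesis.

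Much less is known for the BPS. Bierkens, Kamatani and Roberts \cite{BKR} proved that, for the standard Gaussian target, a coordinate and the log-density both have Ornstein--Uhlenbeck limits on the time scale $d$. Optimizing the second limit, they proposed that about $78\%$ of all events should be refreshments. Shiba and Kamatani \cite{SK} carried out a parallel analysis of the forward event-chain sampler, again for the standard Gaussian. Deligiannidis, Paulin, Bouchard-C\^ot\'e and Doucet \cite{DPBD} allow non-Gaussian targets, but they treat one coordinate in a different regime, $\rho\asymp d^{-1/2}$ in our units, where the limit is randomized Hamiltonian dynamics. For general targets, hypocoercivity gives bounds on the $L^2$ convergence rate \cite{ADNR,LW}. These bounds are not sharp enough to locate an optimal rate.

Two questions are therefore open, to our knowledge even for product targets. What is the diffusion limit of the BPS when the target is not Gaussian? Does the tuning rule of \cite{BKR} survive? The obstacle is that spherical symmetry is what makes the log-density and its time derivative an autonomous system. Without it, the log-density is coupled to a number of other statistics that grows with $d$, so there is no fixed finite-dimensional process whose limit one could take. In this paper we answer both questions, using perturbed test functions.

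\subsection{Summary of our contributions}\label{sec:contributions}

\begin{enumerate}
\item \textbf{A diffusion approximation for dependent targets.} Whenever $\nabla^2U$ is bounded, the BPS is approximated by a reversible diffusion with one diffusivity along $\nabla U$ and another across it (Theorem \ref{thm:main}). The estimate is in operator norm, is uniform over targets, and does not deteriorate as $t\to\infty$.

\item \textbf{Sharp constants.} The relaxation time of the BPS equals $d$ times that of the diffusion, up to a factor $1+O(d^{-1/2})$. A similar statement holds for the asymptotic variance of every square-integrable function of the position (Corollary \ref{cor:sharp}). Targets with several modes and a very small spectral gap are included.

\item \textbf{The status of the Gaussian rule.} Local observables of Gibbs measures follow the usual Langevin diffusion (Theorem \ref{thm:local}). The log-density behaves differently: among product targets with a Poincar\'e inequality, its limit is Markov, and the rule of \cite{BKR} is optimal for it, only in the Gaussian case (Theorem \ref{thm:product}). The rule remains valid as an upper bound on useful refreshment (Theorem \ref{thm:tuning}).

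\item \textbf{Method and provenance.} We share with \cite{ZBK,Ning} the idea of comparing forms through test functions, and take from \cite{Ning} the setting of dependent targets and bounded second derivatives. None of their theorems is used. Qualitative convergence of non-symmetric forms is studied in \cite{Hino,Tolle}. Our recovery sequences are perturbed test functions as in \cite{PSV}, built on the radial process of \cite{BKR}. We also use the hypocoercive functional of \cite{DMS}, and the form of our estimate follows operator estimates in homogenization \cite{ZP}. The new step is a bound on the error of the perturbed test function that does not depend on the dimension or on the target.
\end{enumerate}

\subsection{Organization of the paper}\label{sec:organization}

Section \ref{sec:scaling} defines the sampler and reviews the Gaussian theory. Section \ref{sec:main} introduces the forms and states the results. Section \ref{sec:proofs} contains the proofs, and Section \ref{sec:discussion} discusses their scope.

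\section{Optimal scaling for the BPS}\label{sec:scaling}

We fix the targets in Section \ref{sec:targets} and the sampler in Section \ref{sec:sampler}. Sections \ref{sec:existing} and \ref{sec:rule} recall the limits of \cite{BKR} and the rule derived from them.

\subsection{Target distributions}\label{sec:targets}

The following is assumed throughout.

\medskip\noindent\textbf{Assumption (A).} The measure $\pi(dx)\propto e^{-U(x)}dx$ is a probability measure on $\R^d$, with $U\in C^2$ and $|\nabla^2U(x)|_{\mathrm{op}}\le1$ for all $x$.
\medskip

Any other bound on the Hessian reduces to this one by rescaling space and time. We write
\[
\sigma=d^{-1/2},\qquad b=\sigma\nabla U,\qquad s=|b|,\qquad e=b/s,\qquad \hat s=\min(s,2),\qquad \hat b=\hat s\,e .
\]
Where $b=0$, we let $e$ be a fixed unit vector. Assumption (A) gives $|\nabla b|_{\mathrm{op}}\le\sigma$ and $|\nabla b|_{\HS}\le1$, where $\HS$ denotes the Hilbert--Schmidt norm. For a vector field $u$ we put $\delta u=-\operatorname{div}u+\nabla U\cdot u$, so that $\delta$ is the adjoint of $\nabla$ in $L^2(\pi)$.

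\subsection{The sampler}\label{sec:sampler}

Let $\nu$ be either the uniform law on the sphere of radius $\sqrt d$ or the standard Gaussian law on $\R^d$. The state of the BPS is $(X_t,Z_t)$ and its velocity is $\sigma Z_t$. The first choice of $\nu$ gives the unit-speed sampler of \cite{BKR}. Put $\xi=Z\cdot e(x)$. The dynamics has three parts:
\begin{itemize}
\item the position moves according to $\dot X_t=\sigma Z_t$;
\item at rate $s\xi_+=(b\cdot Z)_+$ there is a bounce, which replaces $Z$ by $Z-2\xi e$;
\item at rate $\rho$ there is a refreshment, which replaces $Z$ by an independent draw from $\nu$.
\end{itemize}

Let $\mu=\pi\otimes\nu$ and $\cH=L^2(\mu)$, with norm $\|\cdot\|$ and inner product $\ip{\cdot}{\cdot}$. We regard $L^2(\pi)$ as a subspace of $\cH$. The orthogonal projection onto it is $\Pi F=\int F\,d\nu$. We write $F^\perp=F-\Pi F$ and $\Theta F(x,Z)=F(x,-Z)$. The semigroup of the BPS is $P_t$, and its generator is
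\begin{equation}\label{eq:generator}
\cL F=\cL_0F-\rho F^\perp,\qquad \cL_0F=\sigma Z\cdot\nabla_xF+s\xi_+\big(F(x,Z-2\xi e)-F(x,Z)\big).
\end{equation}
The next lemma collects standard facts. A short proof is included in Section \ref{sec:aux}.

\begin{lemma}\label{lem:basic}
For $\rho\ge0$, the measure $\mu$ is invariant and $(P_t)$ is a strongly continuous contraction semigroup on $\cH$. Moreover $P_t^*=\Theta P_t\Theta$ and
\begin{equation}\label{eq:diss}
-\ip{F}{\cL F}\ge\rho\|F^\perp\|^2,\qquad F\in D(\cL).
\end{equation}
Suppose that $F$ is compactly supported and Lipschitz in $x$, and that $F$ and its Lipschitz constant are polynomially bounded in $Z$. Then $F\in D(\cL)$, formula \eqref{eq:generator} holds, and
\begin{equation}\label{eq:continuity}
\Pi\cL F=-\sigma\,\delta\,\Pi(ZF).
\end{equation}
\end{lemma}

We measure efficiency by the relaxation time (as in \cite{EL}) and by the asymptotic variance of a centered $f\in L^2(\pi)$:
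\[
\trel=\inf\{t:\|P_t-\mu\|\le \exp(-1)\},\qquad \avar(f)=2\int_0^\infty\ip{f}{P_tf}\,dt .
\]
Here $\mu$ also denotes the projection onto constants.

\subsection{Existing results in \cite{BKR}}\label{sec:existing}

The radial process on $\R$ moves to the right at unit speed and changes sign at rate $\xi_+$. Its generator is
\[
\cB h(\xi)=h'(\xi)+\xi_+\big(h(-\xi)-h(\xi)\big).
\]
It preserves the standard Gaussian law $\gamma$. Let $T_t$ be its semigroup and $K(t)$ its stationary autocovariance, and define
\begin{equation}\label{eq:kappa}
\kappa(\rho,s)=\int_0^\infty \exp(-\rho t)K(st)\,dt,\qquad \rho>0,\ s\ge0 .
\end{equation}
For $s>0$ we have $\kappa(\rho,s)=s^{-1}\kappa(\rho/s,1)$. Lemma \ref{lem:radial} shows that $0<\kappa(\rho,s)\le\min\{1/\rho,\ \rho/(2s^2)\}$.

\begin{thm}[\cite{BKR}]\label{thm:BKR}
Let $U(x)=|x|^2/2$, let $\nu$ be uniform, and start the BPS from $\mu$. As $d\to\infty$, the first coordinate of $X_{dt}$ converges weakly to the stationary diffusion with generator $\rho^{-1}(\partial^2-x\partial)$. The process $d^{-1/2}(|X_{dt}|^2-d)$ converges weakly to the stationary solution of
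\[
dY_t=-2\kappa(\rho,1)Y_t\,dt+\sqrt{8\kappa(\rho,1)}\,dW_t .
\]
\end{thm}

\subsection{Optimal scaling}\label{sec:rule}

The function $\alpha\mapsto\kappa(\alpha,1)$ is smooth and positive, and tends to zero at $0$ and at $\infty$. Let $\alpha^*$ be its smallest global maximizer. The numerical value reported in \cite{BKR} is $\alpha^*\approx1.424$; our proofs do not use it. With $\bar s=\pi(s)$, the stationary bounce rate is asymptotically $\bar s/\sqrt{2\pi}$. We call the choice
\[
\rho^*=\alpha^*\bar s
\]
the \emph{Gaussian rule}. It makes the proportion of refreshments among all events approximately $0.781$.

\section{Our main results}\label{sec:main}

After fixing notation in Section \ref{sec:prelim}, we compare the two Dirichlet forms in Section \ref{sec:forms}. Section \ref{sec:limits} gives the scaling limits, and Section \ref{sec:examples} gives examples.

\subsection{Preliminaries}\label{sec:prelim}

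Unless stated otherwise, $\rho\in[\rho_0,1/\rho_0]$ for a fixed $\rho_0\in(0,1)$. The positive constants $c,C,d_0$, and those implicit in $O(\cdot)$, depend only on $\rho_0$. In particular they do not depend on $d$ or $U$.

Let $H^1$ be the closure of $C_c^\infty$ under $\|g\|_{H^1}^2=\|g\|^2+\|\nabla g\|^2$. For vector fields this norm is summed over the components. By truncation and mollification, $H^1$ contains all locally Lipschitz functions of finite norm. The Langevin operator $\Lambda=\delta\nabla$ is essentially self-adjoint on $C_c^\infty$, because the density of $\pi$ is positive and locally Lipschitz \cite{Wielens}. For a self-adjoint operator $A\ge0$ on $L^2(\pi)$ that annihilates constants, $\gap(A)$ is the bottom of its spectrum on centered functions.

\subsection{Dirichlet forms}\label{sec:forms}

The sampler accelerated by a factor $d$ has generator $\cG=\sigma^{-2}\cL$. Its Dirichlet form on $\cH$ is $\cE^d(F,G)=-\ip{\cG F}{G}$, which is not symmetric. On the smaller space $L^2(\pi)$ we define the symmetric Dirichlet form
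\begin{equation}\label{eq:a}
\cE(f,g)=\int\nabla f\cdot a\nabla g\,d\pi,\qquad a=\frac1\rho\,(\Id-ee^{\mathsf T})+\kappa(\rho,\hat s)\,ee^{\mathsf T},
\end{equation}
with domain $H^1$. Lemma \ref{lem:radial} gives $c\,\Id\le a\le\rho^{-1}\Id$. Let $A=\delta(a\nabla\,\cdot\,)$ be the associated operator, and let $(\mathsf X_t)$ be the stationary diffusion with generator $-A$. The truncation of $s$ at $2$ keeps $A$ uniformly elliptic. By Lemma \ref{lem:weighted}, it acts only on a set of probability $O(1/d)$.

Both Hilbert spaces change with $d$. We compare the two forms in each dimension, so that no limiting space is needed.

\begin{thm}\label{thm:forms}
Let $d\ge d_0$. There is a symmetric matrix field $a_\nu$ with $|a_\nu-a|_{\mathrm{op}}\le C\sigma$, equal to $a$ when $\nu$ is Gaussian, with the following property. Let $A_\nu=\delta(a_\nu\nabla\,\cdot\,)$. There are linear maps $\psi:H^1\to\ker\Pi$ and $r:D(A_\nu)\to\ker\Pi$ with
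\[
\|\psi[\varphi]\|\le C\|\nabla\varphi\|,\qquad \|r[\varphi]\|\le C\big(\|A_\nu\varphi\|+\|\nabla\varphi\|\big),
\]
such that, for $\varphi\in D(A_\nu)$, the function $\Gamma\varphi=\varphi+\sigma\psi[\varphi]$ belongs to $D(\cL)$ and
\begin{equation}\label{eq:key}
\cG\,\Gamma\varphi=-A_\nu\varphi+r[\varphi].
\end{equation}
\end{thm}

Combined with \eqref{eq:diss}, this gives, for every $G\in D(\cL)$,
\[
\big|\cE^d(\Gamma\varphi,G)-\ip{A_\nu\varphi}{\Pi G}\big|\le C\sigma\big(\|A_\nu\varphi\|+\|\nabla\varphi\|\big)\,\cE^d(G,G)^{1/2}.
\]
Thus $\Gamma\varphi$ plays the role of the recovery sequence in Mosco convergence. The function $\Theta\Gamma\varphi$ satisfies the same estimate for the adjoint form. It plays the role of the test function in the lower semicontinuity half.

\subsection{Scaling limits}\label{sec:limits}

Our main theorem needs nothing beyond Assumption (A).

\begin{thm}\label{thm:main}
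For every $d\ge1$ and every $t>0$,
\[
\big\|P_t-\exp(-tA/d)\,\Pi\big\|_{\cH\to\cH}\le C\big(d^{-1/2}+t^{-1/2}\big).
\]
\end{thm}

\begin{corollary}\label{cor:sharp}
Let $d\ge d_0$.
\begin{enumerate}
\item[(a)] Start the BPS from $\mu$. If $0\le t_1<\dots<t_n$ and $|f_j|\le1$, then
\[
\Big|\E\prod_{j=1}^nf_j(X_{dt_j})-\E\prod_{j=1}^nf_j(\mathsf X_{t_j})\Big|\le Cd^{-1/2}\sum_{j=1}^{n-1}\big(1+(t_{j+1}-t_j)^{-1/2}\big).
\]
\item[(b)] If $\gap(A)>0$, then $\trel=\big(1+O(d^{-1/2})\big)\,d/\gap(A)$. Otherwise $\trel=\infty$.
\item[(c)] If $\gap(A)>0$, then every centered $f\in L^2(\pi)$ satisfies
\[
\Big|\frac{\avar(f)}{2d}-\ip{f}{A^{-1}f}\Big|\le Cd^{-1/2}\big(\ip{f}{A^{-1}f}+\|f\|^2\big).
\]
\end{enumerate}
\end{corollary}

The next two theorems extend the two halves of Theorem \ref{thm:BKR}. The first says that local observables do not feel the special direction $e$.

\begin{thm}\label{thm:local}
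Let $\bar H=\max_i\sum_j\|\partial_{ij}U\|_\infty$. For bounded $f\in C^1(\R^d)$ and $t>0$,
\[
\|P_{dt}f-\exp(-t\Lambda/\rho)f\|\le Cd^{-1/2}\Big((1+t^{-1/2})\|f\|+\sqrt t\,\exp(\bar Ht/\rho)\sum_i\|\partial_if\|_\infty\Big).
\]
\end{thm}

Now let $U(x)=\sum_iV(x_i)$, where $|V''|\le1$ and $\pi_1\propto e^{-V}$ satisfies a Poincar\'e inequality. Put $\cI=\pi_1(V'^2)$ and $\bar\kappa=\kappa(\rho,\sqrt{\cI})$. On $L^2(\pi_1)$ define
\[
\sM j=\frac1\rho\,j-\Big(\frac1\rho-\bar\kappa\Big)\frac{\ip{j}{V'}}{\cI}\,V',\qquad \fa(g)=\ip{g'}{\sM g'} .
\]
Let $\fA$ be the operator of the form $\fa$, and let $\Lambda_1$ be the Langevin operator of $\pi_1$. For centered $g\in L^2(\pi_1)$ put $Y_g(x)=\sigma\sum_ig(x_i)$. With $V^\circ=V-\pi_1(V)$, the statistic $Y_{V^\circ}$ is the normalized negative log-density.

\begin{thm}\label{thm:product}
Fix $V$ as above and $\rho>0$, start the BPS from $\mu$, and let $d\to\infty$.
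\begin{enumerate}
\item[(a)] The finite-dimensional distributions of $(Y_g(X_{dt}))_{g,t}$ converge to those of the centered Gaussian field with covariance $\ip{g}{\exp(-|t-t'|\fA)h}$ between $(g,t)$ and $(h,t')$.
\item[(b)] For every centered $f\in L^2(\pi_1)$,
\[
\frac{\avar(Y_f)}{2d}\longrightarrow\rho\,\ip{f}{\Lambda_1^{-1}f}+\Big(\frac1{\bar\kappa}-\rho\Big)\frac{\Cov_{\pi_1}(f,V)^2}{\cI}.
\]
\item[(c)] If $\pi_1$ is not Gaussian, then the limit of $Y_{V^\circ}(X_{dt})$ is not a Markov process. Moreover, every $\rho$ that minimizes the limit in (b) for $f=V^\circ$ is strictly smaller than $\alpha^*\sqrt{\cI}$.
\end{enumerate}
\end{thm}

Since $\bar s\to\sqrt{\cI}$ here, part (c) says that the Gaussian rule refreshes too often, even for the observable it was designed for. Our last result shows what remains of the rule for dependent targets. It also shows that no refreshment rate, however it depends on $d$, improves on the order $d$.

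\begin{thm}\label{thm:tuning}
\begin{enumerate}
\item[(a)] Suppose that $\operatorname{Ent}_\pi(g^2)\le2C_{\mathrm{LS}}\|\nabla g\|^2$ for all $g\in H^1$. Let $d\ge d_0$ and $\rho_0\le\rho^*\le\rho\le1/\rho_0$. Then, for every centered $f\in L^2(\pi)$,
\[
\avar_\rho(f)\ge\avar_{\rho^*}(f)-C'\sqrt d\,\|f\|^2,\qquad \trel(\rho)\ge\trel(\rho^*)-C'\sqrt d,
\]
where $C'$ depends only on $\rho_0$ and $C_{\mathrm{LS}}$.
\item[(b)] Suppose that $\Var_\pi(g)\le C_{\mathrm P}\|\nabla g\|^2$ for all $g\in H^1$ and that $\bar s\ge s_0>0$. Then $\trel(\rho)\ge c'd$ for all $\rho\in[0,\infty)$, where $c'>0$ depends only on $C_{\mathrm P}$ and $s_0$.
\end{enumerate}
\end{thm}

\subsection{Comparison and examples}\label{sec:examples}

For Gaussian $V$, Theorems \ref{thm:local} and \ref{thm:product} recover the limits of Theorem \ref{thm:BKR}, in the sense of finite-dimensional distributions. Corollary \ref{cor:sharp}(b) replaces the one-sided bounds of \cite{ADNR,LW}, for $\rho$ of order one, by an asymptotic equality. Different speeds for longitudinal and transverse statistics have also been found for a Metropolis sampler on spheres \cite{SG}.

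\begin{example}[Gibbs measures]
Let $U=\sum_kh_k$, where each $h_k$ involves at most $R$ coordinates, each coordinate appears in at most $R$ terms, and the second derivatives of the $h_k$ are uniformly bounded. This is the type of target studied in \cite{BR,Ning}. Then $\bar H$ is bounded independently of $d$, and Assumption (A) holds after rescaling. Theorems \ref{thm:main} and \ref{thm:local} apply without translation invariance and without uniqueness of the infinite-volume Gibbs measure.
\end{example}

\begin{example}[Logistic regression]
Let $U(x)=|x|^2/2+\sum_j\log(1+\exp(-y_j\cdot x))$, where $\sum_jy_jy_j^{\mathsf T}$ has bounded operator norm. Every pair of coordinates may interact. The potential is uniformly convex with bounded Hessian, so after rescaling Theorem \ref{thm:main}, Corollary \ref{cor:sharp} and Theorem \ref{thm:tuning} apply.
\end{example}

\section{Technical proofs}\label{sec:proofs}

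Section \ref{sec:aux} contains the auxiliary lemmas. Theorems \ref{thm:forms} and \ref{thm:main} are proved in Sections \ref{sec:pf-forms} and \ref{sec:pf-main}, each after a short sketch. The remaining results are derived in Section \ref{sec:pf-rest}.

\subsection{Auxiliary lemmas}\label{sec:aux}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
The speed is constant between refreshments and $b$ is locally bounded, so the process does not explode.

First let $\rho=0$. For prescribed bounce times, the map from the initial to the final state is a composition of translations and reflections, each of which preserves $dx\otimes\nu$. The weight of the resulting path is $\exp(-\int(b\cdot Z)_+)$ times the product of the bounce rates. Reversing time and velocity leaves each bounce rate unchanged and replaces $(b\cdot Z)_+$ by $(b\cdot Z)_-$ in the integral. Since
\[
\int(b\cdot Z)_+-\int(b\cdot Z)_-=U(X_t)-U(X_0),
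\]
the path and its reversal have the same weight under $\mu$. Hence $\ip{G}{P_tF}=\ip{\Theta P_t\Theta G}{F}$ for bounded $F,G$. Taking $G=1$ gives invariance, and so contractivity. Strong continuity follows from right-continuity of the paths.

Refreshment adds the bounded self-adjoint operator $\rho(\Pi-\Id)$, which commutes with $\Theta$. This gives the claims for $\rho>0$, including \eqref{eq:diss}.

A function $F$ as in the statement is absolutely continuous along the flow, and $\cL F\in\cH$. Dynkin's formula \cite{Davis} under $\mu$ gives $P_tF-F=\int_0^tP_\tau\cL F\,d\tau$, so $F\in D(\cL)$. Finally, reflection invariance of $\nu$ shows that the bounce term has $\nu$-mean $-b\cdot\Pi(ZF)$. This is \eqref{eq:continuity}.
\end{proof}

We use the following bounds for both choices of $\nu$. For a symmetric matrix $S$, a vector $y$ and $p<\infty$,
\begin{equation}\label{eq:moments}
\|Z\cdot SZ-\operatorname{tr}S\|_{L^4(\nu)}\le C|S|_{\HS},\qquad\|y\cdot Z\|_{L^p(\nu)}\le C_p|y| .
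\end{equation}
They are standard for a Gaussian vector $N$. For the sphere, write $Z=\sqrt d\,N/|N|$, replace $S$ by its traceless part, and apply Jensen's inequality conditionally on $Z$.

\begin{lemma}\label{lem:radial}
Let $q(\xi)=1-2\xi_+^2$ and $w_s=\int_0^\infty\exp(-\rho t)\,T_{st}q\,dt$. Then $(s,\xi)\mapsto w_s(\xi)$ is $C^1$, and
\begin{equation}\label{eq:w}
\rho w_s-s\cB w_s=q,\qquad \kappa(\rho,s)=\rho^{-1}\big(1+s\,\gamma(\xi w_s)\big).
\end{equation}
For $s\in[0,2]$ we have $|w_s|+|w_s'|+|\partial_sw_s|\le C(1+|\xi|)^3$ and $\kappa(\rho,s)\ge c$. For all $\rho,s>0$ we have $0<\kappa(\rho,s)\le\min\{1/\rho,\ \rho/(2s^2)\}$.
\end{lemma}

\begin{proof}
The radial process satisfies $|\xi_t|\le|\xi_0|+t$. Hence the resolvent $R_s=\int_0^\infty\exp(-\rho t)T_{st}\,dt$ preserves polynomial bounds, uniformly for $s\in[0,2]$. If $f$ is continuous and polynomially bounded, then so is $T_tf$, jointly in $(t,\xi)$. For $s>0$, conditioning on the first jump shows that $R_sf$ is $C^1$ and solves $(\rho-s\cB)R_sf=f$.

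Note that $q=\cB\xi$ and $q_2:=\cB q=2\xi_+^3-4\xi_+$. Dynkin's formula $T_tq=q+\int_0^tT_\tau q_2\,d\tau$ gives
\[
\rho w_s=q+sR_sq_2,\qquad\partial_sw_s=\int_0^\infty t\exp(-\rho t)\,T_{st}q_2\,dt .
\]
Therefore $\cB w_s=R_sq_2$, that is, $w_s'=R_sq_2-\xi_+(w_s(-\xi)-w_s(\xi))$. This proves the regularity and the bounds on $w$.

In the same way $h:=R_s\xi=(\xi+sw_s)/\rho$. Since $\kappa=\gamma(\xi h)$, we obtain \eqref{eq:w}.

Gaussian integration by parts gives $\gamma(\cB f)=0$, and $\gamma(p\,\cB f)=-\gamma(\xi f)$ for $p=(\xi^2-1)/2$. Since $2h\cB h\le\cB(h^2)$, we have $\gamma(h\cB h)\le0$. Multiplying $\rho h-s\cB h=\xi$ by $h$ now yields $\kappa\ge\rho\,\gamma(h^2)>0$. Then $\kappa^2\le\gamma(h^2)\le\kappa/\rho$, so $\kappa\le1/\rho$. Multiplying by $p$ instead yields
\[
s\kappa=-\rho\,\gamma(ph)\le\rho\sqrt{\gamma(h^2)/2}\le\sqrt{\rho\kappa/2},
\]
so $\kappa\le\rho/(2s^2)$. The bound $\kappa\ge c$ follows from continuity and $\kappa(\rho,0)=1/\rho$.
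\end{proof}

The next lemma takes the place of a law of large numbers. It says that $\sigma^2\Delta U$ and $s^2$ agree up to $O(\sigma)$ wherever an $H^1$ function can concentrate.

\begin{lemma}\label{lem:weighted}
We have $\|\partial_iU\|\le1$ for each $i$, and hence $\pi(s^2)\le1$. For vector fields $u\in H^1$, and for scalar or vector-valued $g\in H^1$,
\begin{gather}
\|\delta u\|\le\|u\|_{H^1},\label{eq:div}\\
\|s\,g\,\mathbf 1_{\{s\ge2\}}\|+\|(s^2-\sigma^2\Delta U)\,g\,\mathbf 1_{\{s<2\}}\|\le C\sigma\|g\|_{H^1}.\label{eq:hardy}
\end{gather}
\end{lemma}

\begin{proof}
For $u,v\in C_c^\infty$, two integrations by parts give the Bochner identity
\begin{equation}\label{eq:bochner}
\ip{\delta u}{\delta v}=\int\Big(\sum_{i,j}\partial_iu_j\,\partial_jv_i+u\cdot\nabla^2U\,v\Big)d\pi .
\end{equation}
This proves \eqref{eq:div}, and both statements extend to $H^1$ by density.

For a compactly supported Lipschitz function $\theta$,
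\[
\|\theta\,\partial_iU\|^2=\int\big(\theta^2\partial_{ii}U+2\theta\,\partial_i\theta\,\partial_iU\big)d\pi\le\|\theta\|^2+2\|\partial_i\theta\|\,\|\theta\,\partial_iU\|.
\]
Letting $\theta\uparrow1$ with $\|\nabla\theta\|\to0$ gives $\|\partial_iU\|\le1$. Summing over $i$ instead gives
\[
\|s\theta\|^2\le\|\theta\|^2+2\sigma\|\nabla\theta\|\,\|s\theta\| .
\]
If $\theta$ vanishes on $\{s<3/2\}$, then $\|\theta\|^2\le\frac49\|s\theta\|^2$, and so $\|s\theta\|\le4\sigma\|\nabla\theta\|$.

It suffices to prove \eqref{eq:hardy} for scalar $g\in C_c^\infty$. Take $\theta=\chi(s)g$, where $\chi$ increases linearly from $0$ to $1$ on $[3/2,2]$ and is constant elsewhere. Since $|\nabla s|\le\sigma$, this bounds the first term. On $\{s<2\}$ we have $\hat b=b$, so that
\[
(s^2-\sigma^2\Delta U)\,g=\sigma\big(\delta(g\hat b)+\hat b\cdot\nabla g\big).
\]
As $|\hat b|\le2$ and $|\nabla\hat b|_{\HS}\le1$, inequality \eqref{eq:div} bounds the second term.
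\end{proof}

\begin{lemma}\label{lem:regularity}
Let $\tilde a(x)$ be a symmetric matrix with $c\,\Id\le\tilde a\le C\,\Id$ that is a $C$-Lipschitz function of $b(x)$ in operator norm. Let $\tilde A=\delta(\tilde a\nabla\,\cdot\,)$. Then $C_c^\infty$ is a core for $\tilde A$, and
\[
\|\nabla\varphi\|_{H^1}\le C\big(\|\tilde A\varphi\|+\|\nabla\varphi\|\big),\qquad\varphi\in D(\tilde A).
\]
\end{lemma}

\begin{proof}
For every vector $y$ we have $\sum_i|(\partial_i\tilde a)y|^2\le C|\nabla b|_{\HS}^2|y|^2\le C|y|^2$. Let $\varphi\in C_c^\infty$. By \eqref{eq:div}, $\|\tilde A\varphi\|\le C\|\nabla\varphi\|_{H^1}$. By \eqref{eq:bochner} with $u=\tilde a\nabla\varphi$ and $v=\nabla\varphi$,
\[
\ip{\tilde A\varphi}{\Lambda\varphi}\ge c\|\nabla^2\varphi\|^2-C\|\nabla\varphi\|\,\|\nabla^2\varphi\|-C\|\nabla\varphi\|^2 .
\]
Since $\|\Lambda\varphi\|\le\|\nabla\varphi\|_{H^1}$, the stated inequality holds on $C_c^\infty$.

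It holds uniformly for the operators $A_\vartheta=(1-\vartheta)\Lambda+\vartheta\tilde A$, $\vartheta\in[0,1]$. Thus $\|(1+A_\vartheta)\varphi\|$ is uniformly equivalent to $\|\varphi\|+\|\nabla\varphi\|_{H^1}$ on $C_c^\infty$, and hence on $D(\Lambda)$. The operator $1+\Lambda$ maps $D(\Lambda)$ onto $L^2(\pi)$. By the method of continuity, so does $1+\tilde A$. Therefore $D(\tilde A)=D(\Lambda)$ with equivalent graph norms.
\end{proof}

\subsection{Proof of Theorem \ref{thm:forms}}\label{sec:pf-forms}

\subsubsection{Sketch of the proof}

Since $\cL\varphi=\sigma Z\cdot\nabla\varphi$, we look for $\psi$ with $\cL\psi\approx-Z\cdot\nabla\varphi$. The part of $Z$ orthogonal to $e$ is changed essentially only by refreshment, which suggests the coefficient $1/\rho$. The parallel part $\xi$ drifts at speed $\sigma^2Z\cdot\nabla^2U\,Z/s$. By Lemma \ref{lem:weighted} this speed is close to $s$, so $\xi$ follows the radial process run at speed $s$. Only the component of the error in $\ker\Pi$ has to be estimated, because \eqref{eq:continuity} gives the other component exactly.

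\subsubsection{Formal proof}

\noindent\textbf{Step 1: the corrector.} The law of $\xi$ under $\nu$ does not depend on $x$. Put $\omega_s=w_s-\nu(w_s(\xi))$, which obeys the same bounds as $w_s$. For $\varphi\in H^1$ and $u=\nabla\varphi$, define $\psi=\psi[\varphi]$ by
\[
\rho\psi=Z\cdot u+\omega_{\hat s}(\xi)\,\hat b\cdot u .
\]
Then $\Pi\psi=0$ and $\|\psi\|\le C\|u\|$. By rotation invariance of $\nu$,
\begin{equation}\label{eq:anu}
\Pi(Z\psi)=a_\nu u,\qquad a_\nu:=\rho^{-1}\big(\Id+\hat s\,\nu(\xi w_{\hat s})\,ee^{\mathsf T}\big).
\end{equation}
For Gaussian $\nu$, \eqref{eq:w} gives $a_\nu=a$. For the sphere, use the coupling $Z=\sqrt d\,N/|N|$ and the bound $\|1-\sigma|N|\|_{L^2}\le\sqrt2\,\sigma$. Together with Lemma \ref{lem:radial}, they give $|a_\nu-a|_{\mathrm{op}}\le C\sigma$. Both $a$ and $a_\nu$ are Lipschitz functions of $b$, so Lemma \ref{lem:regularity} applies to them when $d\ge d_0$.

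In Steps 2 and 3 we take $\varphi\in C_c^\infty$. We write $F\approx G$ when $\|F-G\|\le C\sigma\|u\|_{H^1}$. Factors that are polynomially bounded in $\xi$ are handled by \eqref{eq:moments} and H\"older's inequality in $Z$.

\medskip\noindent\textbf{Step 2: transport.} By \eqref{eq:moments}, \eqref{eq:div} and \eqref{eq:hardy},
\begin{equation}\label{eq:t1}
\sigma Z\cdot\nabla(Z\cdot u)=\sigma Z\cdot\nabla^2\varphi\,Z\approx\sigma\Delta\varphi=b\cdot u-\sigma\,\delta u\approx\hat b\cdot u .
\end{equation}

Now regard $\Omega=\omega_{\hat s}(\xi)\hat b$ as a function of $b$, for fixed $Z$. For $s\notin\{0,2\}$, its derivative in a direction $y$ is
\begin{equation}\label{eq:dOmega}
\frac{\hat s}{s}\,\omega_{\hat s}'(\xi)\,(y\cdot Z-\xi\,y\cdot e)\,e+\mathbf 1_{\{s<2\}}\,\partial_s\omega_{\hat s}(\xi)\,(y\cdot e)\,\hat b+\omega_{\hat s}(\xi)\,Jy,
\end{equation}
where $J$ is the Jacobian of $b\mapsto\hat b$ and has norm at most one. This derivative stays bounded as $b\to0$. Hence $\Omega$ is Lipschitz in $x$, and $\psi$ satisfies the conditions of Lemma \ref{lem:basic}.

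The derivative $\sigma Z\cdot\nabla_x\Omega$ is \eqref{eq:dOmega} with $y=\sigma^2\nabla^2U\,Z$. This also holds almost everywhere on $\{s=0\}$ and $\{s=2\}$, because $\nabla b$ and $\nabla s$, respectively, vanish almost everywhere there. On $\{s=0\}$ we read $\hat s/s$ as $1$.

Take the inner product with $u$. Except for the term containing $y\cdot Z$, each term is a polynomially bounded function of $\xi$ times a linear form in $Z$ whose coefficient has length at most $C\sigma^2|u|$. These terms are $\approx0$. When the derivative falls on $u$, we get $\sigma\,\omega_{\hat s}(\xi)\,\hat b\cdot\nabla^2\varphi\,Z\approx0$. By \eqref{eq:moments}, the remaining quantity $y\cdot Z$ differs from $\sigma^2\Delta U$ by at most $C\sigma^2|\nabla^2U|_{\HS}\le C\sigma$ in $L^4(\nu)$. Therefore
\begin{equation}\label{eq:t2}
\sigma Z\cdot\nabla(\Omega\cdot u)\approx\frac{\hat s}{s}\,\omega_{\hat s}'(\xi)\,\sigma^2\Delta U\;e\cdot u\approx\hat s\,\omega_{\hat s}'(\xi)\,\hat b\cdot u .
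\end{equation}
The last step uses the second term of \eqref{eq:hardy} on $\{s<2\}$. On $\{s\ge2\}$ it uses the first term and $|\sigma^2\Delta U|\le1$.

\medskip\noindent\textbf{Step 3: bounces and refreshment.} A bounce changes $\rho\psi$ by
\[
-2\xi\,e\cdot u+\big(\omega_{\hat s}(-\xi)-\omega_{\hat s}(\xi)\big)\,\hat b\cdot u .
\]
By \eqref{eq:hardy}, its rate $s\xi_+$ may be replaced by $\hat s\xi_+$ up to an error $\approx0$. Adding \eqref{eq:t1} and \eqref{eq:t2} and using \eqref{eq:w}, we obtain
\[
\rho\,\cL_0\psi\approx\big(1-2\xi_+^2+\hat s\,\cB\omega_{\hat s}(\xi)\big)\,\hat b\cdot u=\rho\,w_{\hat s}(\xi)\,\hat b\cdot u .
\]
Since $\cL\psi=\cL_0\psi-\rho\psi$, it follows that
\[
\cL\psi+Z\cdot u\approx\nu(w_{\hat s})\,\hat b\cdot u .
\]
The right side does not depend on $Z$. Hence $r[\varphi]:=\sigma^{-1}(\cL\psi+Z\cdot u)^\perp$ satisfies $\|r[\varphi]\|\le C\|u\|_{H^1}$.

\medskip\noindent\textbf{Step 4: conclusion.} By \eqref{eq:continuity} and \eqref{eq:anu}, $\Pi\cL\psi=-\sigma A_\nu\varphi$. Thus
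\[
\cG\,\Gamma\varphi=\sigma^{-1}(Z\cdot u+\cL\psi)=-A_\nu\varphi+r[\varphi].
\]
Lemma \ref{lem:regularity} gives the stated bound on $r$. Since $C_c^\infty$ is a core for $A_\nu$ and $\cL$ is closed, everything extends to $\varphi\in D(A_\nu)$. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:pf-main}

\subsubsection{Sketch of the proof}

The errors in \eqref{eq:key} lie in $\ker\Pi$, where the accelerated sampler dissipates at rate $\rho\sigma^{-2}$. For regular initial data this gives an error of order $\sigma$ at all times. Testing against the adjoint corrector shows that an arbitrary solution is close to a regular function of $x$ at some intermediate time. We run the first estimate forward from that time, and its adjoint backward.

\subsubsection{Formal proof}

The left side in Theorem \ref{thm:main} is at most $2$, so we may assume $d\ge d_0$. Write $S_t=P_{dt}$ and $Q_t=\exp(-tA_\nu)$. By the closedness of $\cL$, every $\varphi\in H^1$ lies in $D(\cL)$, with $\cG\varphi=\sigma^{-1}Z\cdot\nabla\varphi$. Note also that $\|\nabla\varphi\|$ is comparable to $\|A_\nu^{1/2}\varphi\|$.

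\medskip\noindent\textbf{Step 1: regular data.} We claim that, for $\varphi\in D(A_\nu)$ and all $t\ge0$,
\begin{equation}\label{eq:smooth}
\|S_t\varphi-Q_t\varphi\|+\|S_t^*\varphi-Q_t\varphi\|\le C\sigma\big(\|\varphi\|+\|A_\nu^{1/2}\varphi\|+\sigma\|A_\nu\varphi\|\big).
\end{equation}
The two terms on the left are equal, because $S_t^*=\Theta S_t\Theta$ and $\Theta$ fixes $L^2(\pi)$. Put $\varphi_t=Q_t\varphi$ and $E_t=S_t\varphi-\Gamma\varphi_t$. By \eqref{eq:key}, for $t>0$,
\[
\partial_tE_t=\cG E_t+\zeta_t,\qquad\zeta_t=r[\varphi_t]+\sigma\psi[A_\nu\varphi_t]\in\ker\Pi .
\]
By \eqref{eq:diss},
\[
\frac{d}{dt}\|E_t\|^2\le-2\rho\sigma^{-2}\|E_t^\perp\|^2+2\|E_t^\perp\|\,\|\zeta_t\|\le C\sigma^2\|\zeta_t\|^2 .
\]
The spectral theorem gives $\int_0^\infty\|A_\nu^{k/2}\varphi_t\|^2dt\le\frac12\|A_\nu^{(k-1)/2}\varphi\|^2$ for $k=1,2,3$. Hence
\[
\int_0^\infty\|\zeta_t\|^2dt\le C\big(\|\varphi\|^2+\|A_\nu^{1/2}\varphi\|^2+\sigma^2\|A_\nu\varphi\|^2\big).
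\]
Both $\|E_0\|$ and $\|\Gamma\varphi_t-\varphi_t\|$ are at most $C\sigma\|A_\nu^{1/2}\varphi\|$, so \eqref{eq:smooth} follows.

\medskip\noindent\textbf{Step 2: regularization.} Let $F_0\in D(\cL)$ with $\|F_0\|=1$, and put
\[
F_t=S_tF_0,\qquad g_t=\Pi F_t,\qquad\phi_t=(1+\sigma^2A_\nu)^{-1}g_t,
\]
\[
\beta_t=\ip{g_t}{A_\nu\phi_t}=\|A_\nu^{1/2}\phi_t\|^2+\sigma^2\|A_\nu\phi_t\|^2 .
\]
We claim that
\begin{equation}\label{eq:integrated}
\int_0^\infty\big(\beta_t+\sigma^{-2}\|F_t^\perp\|^2\big)\,dt\le C .
\end{equation}
For the second term this follows from \eqref{eq:diss}. For the first, let $N_t=\sigma\ip{F_t}{\Theta\psi[\phi_t]}$. Then $|N_t|\le C\sigma\|A_\nu^{1/2}\phi_t\|\le C$. From $\cG^*=\Theta\cG\Theta$ and \eqref{eq:key},
\[
\cG^*\big(\sigma\Theta\psi[\phi]\big)=-A_\nu\phi+\Theta r[\phi]+\sigma^{-1}Z\cdot\nabla\phi,\qquad\phi\in D(A_\nu).
\]
With dots denoting time derivatives, this gives
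\[
\dot N_t=-\beta_t+\ip{F_t^\perp}{\Theta r[\phi_t]+\sigma^{-1}Z\cdot\nabla\phi_t}+\sigma\ip{F_t^\perp}{\Theta\psi[\dot\phi_t]} .
\]
The middle term is at most $C\sigma^{-1}\|F_t^\perp\|\sqrt{\beta_t}$. For the last term, put $h=A_\nu(1+\sigma^2A_\nu)^{-1}\dot\phi_t$. Then
\[
\|A_\nu^{1/2}\dot\phi_t\|^2=\ip{\dot g_t}{h}=\ip{F_t}{\cG^*h}=-\sigma^{-1}\ip{F_t^\perp}{Z\cdot\nabla h}\le C\sigma^{-3}\|F_t^\perp\|\,\|A_\nu^{1/2}\dot\phi_t\| .
\]
So the last term is at most $C\sigma^{-2}\|F_t^\perp\|^2$. Altogether $\dot N_t\le-\beta_t/2+C\sigma^{-2}\|F_t^\perp\|^2$, and integration proves \eqref{eq:integrated}.

\medskip\noindent\textbf{Step 3: arbitrary data.} Let $t\ge\sigma^2$ and $\varepsilon=\sigma(1+t^{-1/2})$. By \eqref{eq:integrated}, there is $\tau\in[0,t/2]$ with $\beta_\tau+\sigma^{-2}\|F_\tau^\perp\|^2\le C/t$. Since $g_\tau-\phi_\tau=\sigma^2A_\nu\phi_\tau$, both $\|F_\tau-\phi_\tau\|$ and $\|g_\tau-\phi_\tau\|$ are at most $C\varepsilon$. Applying \eqref{eq:smooth} to $\phi_\tau$, we get
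\[
\|F_t-Q_{t-\tau}g_\tau\|\le C\varepsilon .
\]
Next let $h\in L^2(\pi)$ with $\|h\|=1$, and put $h_1=Q_{t-\tau}h$. Then $\|A_\nu^{1/2}h_1\|\le Ct^{-1/2}$ and $\sigma\|A_\nu h_1\|\le C\sigma/t\le Ct^{-1/2}$. The adjoint half of \eqref{eq:smooth} gives
\[
\ip{h}{Q_{t-\tau}g_\tau}=\ip{S_\tau^*h_1}{F_0}=\ip{h}{Q_t\Pi F_0}+O(\varepsilon).
\]
As $D(\cL)$ is dense, $\|S_t-Q_t\Pi\|\le C\varepsilon$. For $t<\sigma^2$ this bound is trivial.

\medskip\noindent\textbf{Step 4: from $A_\nu$ to $A$.} For $f,g\in L^2(\pi)$, Duhamel's formula gives
\[
\ip{(Q_t-\exp(-tA))f}{g}=\int_0^t\!\!\int\nabla Q_\tau f\cdot(a-a_\nu)\nabla\exp(-(t-\tau)A)g\,d\pi\,d\tau .
\]
By Cauchy--Schwarz and $\int_0^\infty\|\nabla Q_\tau f\|^2d\tau\le C\|f\|^2$, together with the same bound for $A$, this is at most $C\sigma\|f\|\,\|g\|$. Replacing $t$ by $t/d$ completes the proof. \qed

\subsection{Proofs of the remaining results}\label{sec:pf-rest}

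\subsubsection{Proof of Corollary \ref{cor:sharp}}

(a) Use the Markov property and replace the semigroups one at a time. Multiplication by $f_j$ is a contraction that preserves $L^2(\pi)$.

(b) We first show that $\gap(A)\le1/\rho$. If $\gap(\Lambda)>0$, then $x_1\in L^2(\pi)$ and
\[
1=\Cov_\pi(x_1,\partial_1U)^2\le\Var_\pi(x_1)\le1/\gap(\Lambda).
\]
So $\gap(A)\le\gap(\Lambda)/\rho\le1/\rho$. By Theorem \ref{thm:main}, for $t\ge\rho d/2$,
\[
\|P_t-\mu\|=\exp(-t\gap(A)/d)+O(\sigma).
\]
The left side is nonincreasing in $t$, and both claims follow.

(c) By (b), $P_t-\mu$ decays exponentially. So $F=(-\cG)^{-1}f$ exists, and $v:=\ip{f}{F}=\avar(f)/(2d)$. By \eqref{eq:diss}, $\|F^\perp\|^2\le C\sigma^2v$. Put $\varphi=A_\nu^{-1}f$ and $v_0=\ip{f}{\varphi}$. Pairing $\cG^*\Theta\Gamma\varphi=-f+\Theta r[\varphi]$ with $F$ gives $v=v_0+\ip{\Theta r[\varphi]}{F^\perp}$. Hence
\[
|v-v_0|\le C\sigma\big(\|f\|+\sqrt{v_0}\big)\sqrt v .
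\]
It follows that $|\sqrt v-\sqrt{v_0}|\le C\sigma(\|f\|+\sqrt{v_0})$, and so $|v-v_0|\le C\sigma(v_0+\|f\|^2)$. The forms of $A_\nu$ and $A$ agree up to a factor $1+O(\sigma)$, so $v_0=(1+O(\sigma))\ip{f}{A^{-1}f}$. \qed

\subsubsection{Proof of Theorem \ref{thm:local}}

Let $f_t=\exp(-t\Lambda/\rho)f$ and $E_t=\exp(-tA)f-f_t$. By \eqref{eq:w}, $|(a-\rho^{-1}\Id)u|\le C|b\cdot u|$ for every vector $u$. Therefore
\[
\frac{d}{dt}\|E_t\|^2=-2\cE(E_t,E_t)-2\int\nabla E_t\cdot(a-\rho^{-1}\Id)\nabla f_t\,d\pi\le C\|b\cdot\nabla f_t\|^2 .
\]
By Lemma \ref{lem:weighted}, $\|b\cdot\nabla f_t\|\le\sigma\sum_i\|\partial_if_t\|_\infty$. Let $B$ be the symmetric matrix with entries $\|\partial_{ij}U\|_\infty$. By Gronwall's inequality, the Jacobian of the Langevin flow is dominated entrywise by $\exp(tB/\rho)$. Hence
\[
\sum_i\|\partial_if_t\|_\infty\le\exp(\bar Ht/\rho)\sum_i\|\partial_if\|_\infty .
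\]
Integrate in time and apply Theorem \ref{thm:main}. \qed

\subsubsection{Proof of Theorem \ref{thm:product}}

For centered $g\in H^1(\pi_1)$, define the vector field $J_g=\sigma\big((\sM g')(x_i)\big)_{i\le d}$. If $g\in D(\fA)$, then $\delta J_g=Y_{\fA g}$ in the weak sense, by Fubini's theorem. The law of large numbers gives, in $L^1(\pi)$,
\[
s^2\to\cI,\qquad b\cdot\nabla Y_g\to\ip{g'}{V'},\qquad|\nabla Y_g|^2\to\|g'\|^2,\qquad\nabla Y_g\cdot J_g\to\fa(g).
\]
Since $0<\cI\le1$ and
\[
a\nabla Y_g=\frac1\rho\nabla Y_g-\Big(\frac1\rho-\kappa(\rho,\hat s)\Big)\frac{b\cdot\nabla Y_g}{s^2}\,b,
\]
we have $|a\nabla Y_g-J_g|\to0$ in probability. Its square is at most a constant times the uniformly integrable variable $|\nabla Y_g|^2+s^2$. Hence
\begin{equation}\label{eq:flux}
\|a\nabla Y_g-J_g\|\to0 .
\end{equation}

(a) Let $g\in D(\fA)$ be centered. Put $g_t=\exp(-t\fA)g$ and
\[
\Xi_t=\exp\Big(\mathrm iY_{g_t}-\tfrac12\big(\|g\|^2-\|g_t\|^2\big)\Big).
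\]
Then $|\Xi_t|\le1$ and $\partial_t\Xi_t=-\Xi_t\big(\mathrm iY_{\fA g_t}+\fa(g_t)\big)$. For bounded complex $G\in H^1$, integration by parts gives
\[
\int\partial_t\Xi_t\,\bar G\,d\pi+\cE(\Xi_t,\bar G)=\mathrm i\int\Xi_t\,(a\nabla Y_{g_t}-J_{g_t})\cdot\nabla\bar G\,d\pi+\int\Xi_t\big(\nabla Y_{g_t}\cdot J_{g_t}-\fa(g_t)\big)\bar G\,d\pi .
\]
Apply this with $G=E_t:=\exp(-tA)\Xi_0-\Xi_t$, which is bounded by $2$. We obtain
\[
\frac{d}{dt}\|E_t\|^2\le C\|a\nabla Y_{g_t}-J_{g_t}\|^2+4\,\|\nabla Y_{g_t}\cdot J_{g_t}-\fa(g_t)\|_{L^1(\pi)} .
\]
The right side is bounded uniformly in $t$ and $d$, and it tends to zero for each $t$. Thus $\|E_t\|\to0$. By Theorem \ref{thm:main},
\[
\|P_{dt}\exp(\mathrm iY_g)-\Xi_t\|\to0 .
\]
Since $\|Y_g\|=\|g\|$, this extends to all centered $g\in L^2(\pi_1)$.

Now take times $t_1<\dots<t_n$ and centered $h_1,\dots,h_n$. Apply the last display successively from $t_n$ down to $t_2$, using the Markov property, and apply the central limit theorem at $t_1$. This gives
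\[
\E\exp\Big(\mathrm i\sum_jY_{h_j}(X_{dt_j})\Big)\longrightarrow\exp\Big(-\frac12\sum_{j,k}\ip{h_j}{\exp(-|t_j-t_k|\fA)h_k}\Big).
\]

(b) The Poincar\'e inequality tensorizes, so $\gap(A)$ is bounded below uniformly in $d$. Put $g=\fA^{-1}f$ and $G=A^{-1}Y_f$. For every $G'\in H^1$,
\[
\cE(G-Y_g,G')=\int(J_g-a\nabla Y_g)\cdot\nabla G'\,d\pi .
\]
By \eqref{eq:flux}, $\|\nabla(G-Y_g)\|\to0$. Hence $\ip{Y_f}{G}=\int J_g\cdot\nabla G\,d\pi\to\ip{g'}{\sM g'}$.

Let $j=(\Lambda_1^{-1}f)'$. Then $\sM g'-j$ is orthogonal to the derivatives of all functions in $H^1(\pi_1)$. In one dimension these derivatives are dense in $L^2(\pi_1)$, so $\sM g'=j$. The limit is therefore
\[
\ip{j}{\sM^{-1}j}=\rho\|j\|^2+\Big(\frac1{\bar\kappa}-\rho\Big)\frac{\ip{j}{V'}^2}{\cI}.
\]
Here $\|j\|^2=\ip{f}{\Lambda_1^{-1}f}$ and $\ip{j}{V'}=\Cov_{\pi_1}(f,V)$. Corollary \ref{cor:sharp}(c) completes the proof of (b).

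(c) We first show that $V^\circ$ is an eigenfunction of $\Lambda_1$ only if $\pi_1$ is Gaussian. Suppose that $V'^2-V''=\lambda V^\circ$. Then $V$ is smooth and $V'''=2V'(V''-\lambda/2)$, so $V''-\lambda/2=k\exp(2V)$ for a constant $k$. As $V''$ is bounded and $V$ is not bounded above, $k=0$. Thus $V$ is quadratic.

The covariance $\ip{V^\circ}{\exp(-t\fA)V^\circ}$ is continuous. A stationary Gaussian process with this covariance is Markov only if the covariance is a single exponential, that is, only if $V^\circ$ is an eigenfunction of $\fA$. Since $\sM V'=\bar\kappa V'$, it is then an eigenfunction of $\Lambda_1$. This proves the first claim.

For the second, take $f=V^\circ$ and $\alpha=\rho/\sqrt{\cI}$. The limit in (b) equals
\[
\frac{\Var_{\pi_1}(V)^2}{\sqrt{\cI}}\Big(\theta\alpha+\frac1{\kappa(\alpha,1)}\Big),\qquad\theta=\frac{\|j\|^2\,\|V'\|^2}{\ip{j}{V'}^2}-1 .
\]
By Cauchy--Schwarz, $\theta>0$ unless $j$ is proportional to $V'$. In that case $V^\circ$ would be an eigenfunction of $\Lambda_1$. So $\theta>0$ for non-Gaussian $\pi_1$.

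The function $\theta\alpha+1/\kappa(\alpha,1)$ tends to infinity at $0$ and at $\infty$, so it has a minimizer. On $[\alpha^*,\infty)$ it is at least its value at $\alpha^*$. Its derivative at $\alpha^*$ is $\theta>0$. Hence every minimizer lies in $(0,\alpha^*)$. \qed

\subsubsection{Proof of Theorem \ref{thm:tuning}}

(a) In this part, constants may also depend on $C_{\mathrm{LS}}$. Since $s$ is $\sigma$-Lipschitz, Herbst's argument \cite{BGL} gives
\[
\pi\Big(\exp\frac{(s-\bar s)^2}{4C_{\mathrm{LS}}\sigma^2}\Big)\le\sqrt2 .
\]
The entropy inequality and the logarithmic Sobolev inequality then give $\|(s-\bar s)g\|\le C\sigma\|g\|_{H^1}$.

Define $\bar a_\rho$ and $\bar A_\rho$ as in \eqref{eq:a}, with $\kappa(\rho,\bar s)$ in place of $\kappa(\rho,\hat s)$. As $\bar s\le1$, we have $|a-\bar a_\rho|_{\mathrm{op}}\le C|s-\bar s|$. Both $A$ and $\bar A_\rho$ have a gap of at least $c$. With $\varphi=A^{-1}f$ and $\bar\varphi=\bar A_\rho^{-1}f$, Lemma \ref{lem:regularity} yields
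\[
|\ip{f}{\bar\varphi}-\ip{f}{\varphi}|=\Big|\int\nabla\bar\varphi\cdot(a-\bar a_\rho)\nabla\varphi\,d\pi\Big|\le C\sigma\|\nabla\bar\varphi\|\,\|\nabla\varphi\|_{H^1}\le C\sigma\|f\|^2 .
\]
By Corollary \ref{cor:sharp},
\[
\avar_\rho(f)=2d\,\ip{f}{\bar A_\rho^{-1}f}+O(\sqrt d\,\|f\|^2),\qquad\trel(\rho)=\frac{d}{\gap(\bar A_\rho)}+O(\sqrt d).
\]
If $\rho\ge\rho^*$, then $1/\rho\le1/\rho^*$ and $\kappa(\rho,\bar s)\le\kappa(\rho^*,\bar s)$. Hence $\bar A_\rho\le\bar A_{\rho^*}$, and both claims follow.

(b) In this part, constants depend only on $C_{\mathrm P}$ and $s_0$. By the Poincar\'e inequality and truncation, $U\in H^1$. By \eqref{eq:div}, $\|\delta b\|\le\sqrt2$. Since $\ip{U-\pi(U)}{\delta b}=\sigma\|\nabla U\|^2\ge s_0^2\sqrt d$, we get
\begin{equation}\label{eq:varU}
\Var_\pi(U)\ge s_0^4\,d/2 .
\end{equation}
It suffices to find $\Phi\in D(\cL)$ with $\Pi\Phi=U$ such that $E_t=P_t\Phi-\Phi$ satisfies $\|E_t\|^2\le Ct$ for $t\le d$. Indeed, \eqref{eq:varU} then gives $\|P_t-\mu\|\ge1/2$ for $t\le c'd$. In both cases below we use $\partial_tE_t=\cL E_t+\cL\Phi$.

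If $\rho\ge1$, take $\Phi=U$. Then $\cL\Phi=s\xi$ lies in $\ker\Pi$ and has norm at most $1$. By \eqref{eq:diss}, $\frac{d}{dt}\|E_t\|^2\le1/(2\rho)$.

If $0\le\rho\le1$, take $\Phi=U-\chi(s)(\xi^2-1)/2$. Here $\chi$ is a smooth cutoff with values in $[0,1]$, equal to $0$ on $[0,s_0/4]$ and to $1$ on $[s_0/2,\infty)$. Multiplying by cutoffs in $x$ shows that $\Phi\in D(\cL)$. Bounces do not change $\Phi$, and
\[
\sigma Z\cdot\nabla s=\sigma^2e\cdot\nabla^2U\,Z,\qquad\sigma Z\cdot\nabla\xi=\frac{\sigma^2}{s}\big(Z\cdot\nabla^2U\,Z-\xi\,e\cdot\nabla^2U\,Z\big).
\]
Using \eqref{eq:moments} and $s^2-\sigma^2\Delta U=\sigma\,\delta b$, we find
\[
\cL_0\Phi=\xi\Big((1-\chi(s))\,s+\frac{\chi(s)}{s}\,\sigma\,\delta b\Big)+O(\sigma)\quad\text{in }\cH .
\]
Chebyshev's inequality gives $\pi(s\le s_0/2)\le4C_{\mathrm P}\sigma^2/s_0^2$. Therefore $\|\cL_0\Phi\|\le C\sigma$. Since $\|\Phi^\perp\|\le C$, inequality \eqref{eq:diss} gives
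\[
\frac{d}{dt}\|E_t\|^2\le-2\rho\|E_t^\perp\|^2+C\sigma\|E_t\|+C\rho\|E_t^\perp\|\le C\sigma\|E_t\|+C .
\]
Hence $\|E_t\|^2\le C(\sigma^2t^2+t)\le Ct$ for $t\le d$. \qed

\section{Discussion and conclusion}\label{sec:discussion}

We have shown that, under a Hessian bound alone, the BPS in high dimension behaves like the diffusion with coefficient \eqref{eq:a}. The two limits found in \cite{BKR} correspond to the two eigenvalues of this matrix. For a non-Gaussian product target, the slow relaxation of the log-density involves both eigenvalues. This is why its limit is not Markov, and why the Gaussian rule turns from an optimum into an upper bound.

The results have three limitations. First, they are $L^2$ statements, so they concern stationary or warm starts. For processes we obtain finite-dimensional distributions, and we have not addressed tightness on path space. Second, the constants depend on $\rho_0$. When $\rho\to0$ with $d$, as in \cite{DPBD}, we prove only the lower bound of Theorem \ref{thm:tuning}(b). Third, the Hessian bound is global, which excludes potentials that grow faster than quadratically.

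The proof of Theorem \ref{thm:main} uses little about the sampler beyond \eqref{eq:diss}, the symmetry $P_t^*=\Theta P_t\Theta$ and the identity \eqref{eq:key}. It would be interesting to find the corresponding identity for the forward event-chain samplers of \cite{SK}, in particular without global refreshment.

\begin{thebibliography}{99}
\small
\bibitem{ADNR} C.~Andrieu, A.~Durmus, N.~N\"usken and J.~Roussel. Hypocoercivity of piecewise deterministic Markov process-Monte Carlo. \emph{Ann. Appl. Probab.} 31 (2021).
\bibitem{BGL} D.~Bakry, I.~Gentil and M.~Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.
\bibitem{BKR} J.~Bierkens, K.~Kamatani and G.~O. Roberts. High-dimensional scaling limits of piecewise deterministic sampling algorithms. \emph{Ann. Appl. Probab.} 32 (2022).
\bibitem{BVD} A.~Bouchard-C\^ot\'e, S.~J. Vollmer and A.~Doucet. The bouncy particle sampler: a nonreversible rejection-free Markov chain Monte Carlo method. \emph{J. Amer. Statist. Assoc.} 113 (2018).
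\bibitem{BR} L.~A. Breyer and G.~O. Roberts. From Metropolis to diffusions: Gibbs states and optimal scaling. \emph{Stochastic Process. Appl.} 90 (2000).
\bibitem{Davis} M.~H.~A. Davis. \emph{Markov Models and Optimization}. Chapman \& Hall, 1993.
\bibitem{DPBD} G.~Deligiannidis, D.~Paulin, A.~Bouchard-C\^ot\'e and A.~Doucet. Randomized Hamiltonian Monte Carlo as scaling limit of the bouncy particle sampler and dimension-free convergence rates. \emph{Ann. Appl. Probab.} 31 (2021).
\bibitem{DMS} J.~Dolbeault, C.~Mouhot and C.~Schmeiser. Hypocoercivity for linear kinetic equations conserving mass. \emph{Trans. Amer. Math. Soc.} 367 (2015).
\bibitem{EL} A.~Eberle and F.~L\"orler. Non-reversible lifts of reversible diffusion processes and relaxation times. \emph{Probab. Theory Related Fields} (2024).
\bibitem{Hino} M.~Hino. Convergence of non-symmetric forms. \emph{J. Math. Kyoto Univ.} 38 (1998).
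\bibitem{KS} K.~Kuwae and T.~Shioya. Convergence of spectral structures: a functional analytic theory and its applications to spectral geometry. \emph{Comm. Anal. Geom.} 11 (2003).
\bibitem{LW} J.~Lu and L.~Wang. On explicit $L^2$-convergence rate estimate for piecewise deterministic Markov processes in MCMC algorithms. \emph{Ann. Appl. Probab.} 32 (2022).
\bibitem{Mosco} U.~Mosco. Composite media and asymptotic Dirichlet forms. \emph{J. Funct. Anal.} 123 (1994).
\bibitem{Ning} N.~Ning. Convergence of Dirichlet forms for MCMC optimal scaling with dependent target distributions on large graphs. arXiv:2210.17042.
\bibitem{PSV} G.~C. Papanicolaou, D.~Stroock and S.~R.~S. Varadhan. Martingale approach to some limit theorems. In \emph{Papers from the Duke Turbulence Conference}, 1977.
\bibitem{PdW} E.~A.~J.~F. Peters and G.~de With. Rejection-free Monte Carlo sampling for general potentials. \emph{Phys. Rev. E} 85 (2012).
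\bibitem{RGG} G.~O. Roberts, A.~Gelman and W.~R. Gilks. Weak convergence and optimal scaling of random walk Metropolis algorithms. \emph{Ann. Appl. Probab.} 7 (1997).
\bibitem{SK} H.~Shiba and K.~Kamatani. Diffusive scaling limits of forward event-chain Monte Carlo: provably efficient exploration with partial refreshment. arXiv:2602.17087.
\bibitem{SG} N.~Shkeir and T.~Grafke. Optimal scaling and curvature correction for constrained MCMC on spheres. arXiv:2610.17946.
\bibitem{Tolle} J.~M. T\"olle. Convergence of non-symmetric forms with changing reference measures. arXiv:2611.00975.
\bibitem{Wielens} N.~Wielens. The essential self-adjointness of generalized Schr\"odinger operators. \emph{J. Funct. Anal.} 61 (1985).
\bibitem{YRR} J.~Yang, G.~O. Roberts and J.~S. Rosenthal. Optimal scaling of random-walk Metropolis algorithms on general target distributions. \emph{Stochastic Process. Appl.} 130 (2020).
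\bibitem{ZBK} G.~Zanella, M.~B\'edard and W.~S. Kendall. A Dirichlet form approach to MCMC optimal scaling. \emph{Stochastic Process. Appl.} 127 (2017).
\bibitem{ZP} V.~V. Zhikov and S.~E. Pastukhova. Operator estimates in homogenization theory. \emph{Russian Math. Surveys} 71 (2016).
\end{thebibliography}

\end{document}
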